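\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}

\title[The pressureless Euler--Navier--Stokes system beyond blow-up]{The pressureless Euler--Navier--Stokes system beyond blow-up: kinetic continuation and generic global existence for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pressureless Euler equations, Vlasov--Navier--Stokes system, monokinetic data, measure solutions, large data.}

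\begin{document}

\begin{abstract}
Classical solutions of the pressureless Euler--Navier--Stokes system break down when particle trajectories cross. We continue them as measure solutions of the Vlasov--Navier--Stokes system. In the plane we prove existence, uniqueness and stability for every bounded measurable initial particle velocity. The time of existence involves no derivative of the data, and is arbitrarily long when the mass is small. For every bounded localized density, every bounded fluid velocity of finite energy, and a residual set of uniformly continuous particle velocities, the solution is global and its energy tends to zero. No smallness is assumed for this. In three dimensions we obtain global Leray solutions for a dense set of particle velocities.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem in $\R^d$ for the pressureless Euler--Navier--Stokes system
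\begin{equation}\label{ENS}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad \pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=\rho(v-u),\\
&\pa_t v+v\cdot\nabla v+\nabla p-\Delta v=\rho(u-v),\qquad \nabla\cdot v=0,
\end{aligned}
\end{equation}
with data $(\rho_0,u_0,v_0)$. Here $\rho$ and $u$ are the density and velocity of a cloud of particles, and $v$ is the velocity of the surrounding fluid. Smooth solutions of \eqref{ENS} are special solutions of the Vlasov--Navier--Stokes system
\begin{equation}\label{VNS}
\begin{aligned}
&\pa_t f+\xi\cdot\nabla_x f+\nabla_\xi\cdot((v-\xi)f)=0,\\
&\pa_t v+v\cdot\nabla v+\nabla p-\Delta v=\int(\xi-v)f\,d\xi,\qquad\nabla\cdot v=0,
\end{aligned}
\end{equation}
namely those which start from the monokinetic measure
\begin{equation}\label{mono}
f|_{t=0}=\mu=\rho_0(x)\,dx\otimes\delta_{u_0(x)}(d\xi)
\end{equation}
and keep this form. When trajectories cross, the classical solution of \eqref{ENS} ends, but \eqref{VNS} still describes the same particles and the same fluid. It is therefore natural to ask whether \eqref{VNS}--\eqref{mono} can be solved after that time, and for large data.

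Choi and Jung \cite{CJ} constructed global classical solutions of \eqref{ENS} for small data and $d\ge3$, and proved their decay. This was extended to the plane in \cite{CJK}, to critical spaces in \cite{L1}, and to large densities in \cite{D}. In these works $\nabla u$ stays bounded and trajectories never cross. For \eqref{VNS} with bounded $f_0$ there are global Leray solutions \cite{BDGM,H}, which are unique in the plane \cite{HMMM}. That theory rests on the bound $f\le e^{dt}\|f_0\|_{L^\infty}$, which says nothing about \eqref{mono}. Measure solutions of \eqref{VNS} were recently built as superpositions of smooth pressureless phases \cite{BEH,L2}, and \cite{L2} justifies the monokinetic limit for small data. This description lasts as long as each phase is smooth. We know of no earlier theory for \eqref{VNS}--\eqref{mono} past the crossing of trajectories. For the Vlasov--Poisson system in one dimension, see \cite{ZM}.

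We first say what a solution is. Write $z=(x,\xi)$. For a finite nonnegative measure $\mu$ on phase space, let $m$ be its mass and $\rho_0$ its spatial marginal.

\begin{definition}\label{def}
Let $d=2$ and let $\xi$ be bounded on the support of $\mu$. A \emph{solution} on $[0,T]$ with data $(\mu,v_0)$ is a pair of Borel maps $Z=(X,\Xi)$ and $v$ such that:
\begin{itemize}
\item[(i)] $v\in C([0,T];L^2)\cap L^2(0,T;H^1)$ is bounded, divergence free, and continuous in $x$ for a.e.\ $t$;
\item[(ii)] for $\mu$-a.e.\ $z$, the curve $Z(\cdot,z)$ is Lipschitz, starts at $z$, and solves $X'=\Xi$, $\Xi'=v(t,X)-\Xi$;
\item[(iii)] $v$ is a weak solution of the Navier--Stokes equations with datum $v_0$ and force $F(t)=X(t)_\#(a(t)\mu)$, where $a=\Xi-v(t,X)$;
\item[(iv)] the density $\rho(t)=X(t)_\#\mu$ has finite \emph{flux number}
\[
\cN:=\operatorname*{ess\,sup}_{z}\ \sup_{r>0}\ \frac1r\int_0^T\rho\big(t,B(X(t,z),r)\big)\,dt .
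\]
\end{itemize}
\end{definition}

The measure $f(t)=Z(t)_\#\mu$ then solves \eqref{VNS} in the sense of distributions. Condition (iv) holds if $\rho$ is bounded, but it also allows a positive mass to focus at a point at some instant. A classical solution of \eqref{ENS} with $\rho$ bounded and integrable, $u$ bounded and Lipschitz, and $v$ as in (i) is a solution in this sense. The energy is
\[
E(t)=\frac12\|v(t)\|_{L^2}^2+\frac12\int|\Xi(t)|^2\,d\mu .
\]
Fix $\beta\in(1,2)$. For $K\ge1$, let $\cD_K$ be the set of data $(\mu,v_0)$ with $\nabla\cdot v_0=0$, $\int|x|^2d\mu<\infty$, and
\begin{equation}\label{class}
m,\quad \sup_{\operatorname{supp}\mu}|\xi|,\quad \|v_0\|_{L^2}+\|v_0\|_{L^\infty},\quad \sup_z\int\frac{d\mu(z')}{|z-z'|^\beta}\quad\le\ K .
\end{equation}
The last bound follows from $\rho_0\in L^1\cap L^\infty$, whatever the distribution of velocities. Hence \eqref{mono} is admissible for every bounded measurable $u_0$. Our main results are the following.

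\begin{theorem}\label{T1}
Let $d=2$ and $K,T_0\ge1$. There is $\e_0=\e_0(\beta,K,T_0)>0$ with the following property. If $(\mu,v_0)\in\cD_K$, $0<T\le T_0$ and
\begin{equation}\label{small}
m\sqrt T+\sup_x\rho_0\big(B(x,T^{1/4})\big)\le\e_0,
\end{equation}
then there is a solution on $[0,T]$. Every solution with the same data on an interval $[0,T']\subset[0,T]$ coincides with it. For two such data of equal mass with $\delta_0:=W_1(\mu,\tilde\mu)+\|v_0-\tilde v_0\|_{L^2}\le1$,
\[
\sup_{0\le t\le T}\Big(W_1(f(t),\tilde f(t))+\|v(t)-\tilde v(t)\|_{L^2}\Big)\le C\delta_0^{\theta},
\]
where $C,\theta>0$ depend only on $\beta,K,T_0,T$.
\end{theorem}

Condition \eqref{small} holds for small $T$ whenever $\rho_0$ has no atoms. It holds for any prescribed $T$ if the mass is small, however large the two velocities are. The next theorem needs neither restriction. We write $BUC$ for the Banach space of bounded uniformly continuous vector fields, with the supremum norm.

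\begin{theorem}\label{T2}
Let $d=2$, let $0\le\rho_0\in L^1\cap L^\infty$ with $|x|^2\rho_0\in L^1$, and let $v_0\in L^2\cap L^\infty$ be divergence free.
\begin{itemize}
\item[(i)] For every $T>0$, the data \eqref{mono} have a unique solution on $[0,T]$ for all $u_0$ in an open dense subset of $BUC$.
\item[(ii)] For all $u_0$ in a dense $G_\delta$ subset of $BUC$, there is a unique solution on $[0,\infty)$, and $E(t)\to0$ as $t\to\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $d=3$, let $0\le\rho_0\in L^1\cap L^\infty$ with $|x|^2\rho_0\in L^1$, and let $v_0\in L^2$ be divergence free. For all $u_0$ in a dense subset of $BUC$, the problem \eqref{VNS}--\eqref{mono} has a global Leray solution, in the sense of Section \ref{sec:3d}.
\end{theorem}

\begin{remark}\label{R1}
The solution of Theorem \ref{T1} agrees with the classical solution of \eqref{ENS} while the latter exists, and it does go beyond blow-up. In Section \ref{sec:blow} we give smooth data with a common $T$ whose classical lifespans tend to zero.
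\end{remark}

\begin{remark}
Let $\rho_0\in L^1\cap L^\infty$, $u_0\in L^\infty$, and let $\chi$ be a bounded, compactly supported probability density. Theorem \ref{T1} applies with one $T$ to all the data $\rho_0(x)n^2\chi(n(\xi-u_0(x)))$. Their Leray solutions therefore converge at rate $n^{-\theta}$ to the solution issued from \eqref{mono}. This justifies the monokinetic limit for large data, both before and after the blow-up of \eqref{ENS}.
\end{remark}

\begin{remark}
We do not prove global existence for every $u_0$. The sets in Theorem \ref{T2}(i) contain smooth fields arbitrarily close to any given field, but the set in (ii) need not contain any. In three dimensions we prove no uniqueness. After crossing, our particles pass through one another, as \eqref{VNS} prescribes; sticky continuations are not considered.
\end{remark}

The proof rests on three observations. First, the planar Oseen kernel is half the heat kernel plus a remainder with bounded time integral. The heat part, together with the drag, obeys a maximum principle. Thus $v$ stays bounded even when mass focuses at a point. Second, two particles at distance $\eta$ in phase space spend a time of order $r/\eta$, up to a small power of $\eta$, within distance $r$ of each other. This is integrable against $\mu$ because $\beta>1$. It makes $v$ log-Lipschitz along trajectories after integration in time, which in turn keeps particles apart in phase space. Third, rapid oscillations of $u_0$ imitate a positive temperature, for which solutions are global, and our stability estimate is weak enough to exploit this.

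The integration of singular forces along trajectories goes back to Pfaffelmoser \cite{P} and to Hauray and Jabin \cite{HJ}. Weighting positions by the square root of a logarithm is an idea from \cite{LP,I}. Lagrangian stability estimates for \eqref{VNS} were introduced in \cite{HMMM}, following Loeper.

Section \ref{sec:pre} collects kernel and potential estimates, and Section \ref{sec:ap} contains the a priori estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{sec:main}, and Theorem \ref{T3} in Section \ref{sec:3d}.

Balls are open, $\|\cdot\|_p$ is the $L^p$ norm in $x$, and $W_1$ is the Kantorovich distance. We set $\ell(r)=\log(e+1/r)$ and $\omega(r)=r\ell(r)$; the function $\omega$ is increasing and concave. In Sections \ref{sec:pre}--\ref{sec:main}, $d=2$ and $T\le T_0$. A solution is \emph{$(K_1,N_1)$-bounded} if $m,|v|,|\Xi|\le K_1$ and $\cN\le N_1$. Constants in $\ls$ may depend on $K_1,N_1,K,T_0,\beta$.

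\section{Preliminaries}\label{sec:pre}

Let $H$ be the heat kernel, and let $\Gamma=HI+\nabla^2(-\Delta)^{-1}H$ be the kernel of the Stokes semigroup. Separating the trace gives
\begin{equation}\label{split}
\Gamma=\tfrac12HI+\Gamma_1,\qquad \Gamma_1(t,x)=\Big(\frac{1-e^{-|x|^2/4t}}{\pi|x|^2}-H(t,x)\Big)\Big(\frac{x\otimes x}{|x|^2}-\frac I2\Big).
\end{equation}
For $k=0,1,2$ we have
\begin{equation}\label{ker}
|\nabla^k\Gamma|+|\nabla^kH|\ls(|x|+\sqrt t)^{-2-k},\qquad |\Gamma_1|\ls\frac{|x|^2}{(|x|^2+t)^2}.
\end{equation}
In particular $\|\nabla^k\Gamma(t)\|_p\ls t^{-1-k/2+1/p}$, except when $k=0$ and $p=1$.

\begin{lemma}\label{Lker}
Let $\tau\le T_0$, and let $y,\tilde y$ be curves on $[0,\tau]$ with speed at most $2K_1$. Put $b=|y(0)|$ and $\tilde b=|\tilde y(0)|$. There is $C_1=C_1(K_1,T_0)$ such that
\begin{gather}
\int_0^\tau|\Gamma_1(s,y(s))|\,ds\le\frac{C_1\tau}{b^2+\tau},\label{k1}\\
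\int_0^\tau|\Gamma(s,y(s))|\,ds\ls\log(1+1/b),\qquad\int_0^\tau|\nabla\Gamma(s,y(s))|\,ds\ls\min(b^{-1},b^{-3}).\label{k2}
\end{gather}
If $|y-\tilde y|\le h$ on $[0,\tau]$, then
\begin{equation}\label{k3}
\int_0^\tau|\Gamma(s,y(s))-\Gamma(s,\tilde y(s))|\,ds\ls\log(1+h/b)+\log(1+h/\tilde b).
\end{equation}
The bounds \eqref{k2} and \eqref{k3} also hold for $H$.
\end{lemma}

\begin{proof}
Since $|y(s)-y(0)|\le2K_1\sqrt{T_0}\sqrt s$, the quantities $|y(s)|+\sqrt s$ and $b+\sqrt s$ are comparable. This gives \eqref{k2}. It also gives
\[
|\Gamma_1(s,y(s))|\ls\frac{b^2+s^2}{(b^2+s)^2}\le\frac{b^2}{(b^2+s)^2}+\frac\tau{b^2+\tau},
\]
and hence \eqref{k1}. By \eqref{ker}, the integrand in \eqref{k3} is $\ls\sigma^{-2}\min(1,h/\sigma)$ with $\sigma=\min(b,\tilde b)+\sqrt s$. Integration in $s$ gives the claim.
\end{proof}

For a solution and $h>0$, define
\[
L_h(t,x)=\int\log\Big(1+\frac h{|x-y|}\Big)\rho(t,dy),\qquad L_h^*(t)=\sup_xL_h(t,x).
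\]
By concavity in $h$, we have $L_h\le(1+h/r)L_r$ for all $h,r>0$. Likewise $\omega(h)\le(h+r)\ell(r)$.

\begin{lemma}\label{Lpot}
For a $(K_1,N_1)$-bounded solution, $\mu$-a.e.\ $z$ and all $h>0$,
\begin{equation}\label{pot}
\|L_h^*\|_{L^2(0,T)}\ls h^{1/2},\qquad \int_0^T\sup_{|x-X(t,z)|\le h}L_h(t,x)\,dt\ls\omega(h).
\end{equation}
\end{lemma}

\begin{proof}
For every $x$,
\[
\rho(t,B(x,r))^2\le\int\rho\big(t,B(X(t,z),2r)\big)\,d\mu(z).
\]
So $\sup_x\rho(t,B(x,r))$ has norm $\ls r^{1/2}$ in $L^2(0,T)$. The first bound now follows from Minkowski's inequality and
\[
L_h(t,x)=\int_0^\infty\rho(t,B(x,r))\frac{h\,dr}{r(r+h)}.
\]
It implies the second bound when $h\ge1$. Let $h<1$ and $|x-X|\le h$, where $X=X(t,z)$. If $|y-X|>2h$, the integrand of $L_h$ is at most $2h/|y-X|$. Otherwise it is at most $\log(1+1/h)+\log(1+h^2/|x-y|)$. Thus
\[
L_h(t,x)\le2h\int_{2h}^\infty\rho(t,B(X,r))\frac{dr}{r^2}+\ell(h)\rho(t,B(X,3h))+L^*_{h^2}(t).
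\]
We integrate in time. In the first term we use the flux bound for $r\le1$ and the mass bound for $r\ge1$.
\end{proof}

For a time-dependent measure $G$ we write $\Gamma*G(t)=\int_0^t\Gamma(t-s)*G(s)\,ds$, and similarly for $H$ and $\Gamma_1$. Suppose $G=X_\#(\alpha\mu)$ with $\alpha$ bounded. By the two lemmas, these convolutions converge absolutely, and for a.e.\ $t$ they are bounded and continuous in $x$. Moreover $\|G(t)\|_{H^{-1}}^2\ls1+L_1^*(t)$, so $G\in L^2(0,T;H^{-1})$.

Taking $G=F$, we may test the fluid equation with $v$. Since $\Xi'=-a$, we obtain the energy identity
\begin{equation}\label{energy}
E(t)+\int_0^tD(s)\,ds=E(0),\qquad D=\|\nabla v\|_2^2+\int|a|^2d\mu.
\end{equation}
With $\mathbb P$ the Leray projector, Duhamel's formula reads
\begin{equation}\label{duh}
v=e^{t\Delta}v_0+\cB[v]+\Gamma*F,\qquad \cB[v]=-\int_0^te^{(t-s)\Delta}\mathbb P\nabla\cdot(v\otimes v)\,ds .
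\end{equation}
We have $\|\nabla\Gamma(s,\cdot+y)-\nabla\Gamma(s)\|_1\ls\min(s^{-1/2},|y|/s)$, and
\begin{equation}\label{log}
\int_0^{T_0}\min(s^{-1/2},h/s)\,ds\ls\omega(h).
\end{equation}
Together with \eqref{k3}, this shows that for a.e.\ $t$
\begin{equation}\label{mod}
|v(t,x)-v(t,x')|\ls t^{-1/2}h+\omega(h)+L_h(t,x)+L_h(t,x')\qquad\text{if }|x-x'|\le h.
\end{equation}

Finally, we call data in $\cD_K$ \emph{warm} if $\mu$ has a bounded density $f_0$ in phase space. The following statement is standard.

\begin{lemma}\label{Lwarm}
Warm data have a global solution. It satisfies $f(t)\le e^{2t}\|f_0\|_{L^\infty}$, and $\rho$ is bounded on bounded time intervals.
\end{lemma}

\begin{proof}
Take the Leray solution, see \cite{HMMM}. It satisfies the bound on $f$ and the energy inequality. By interpolation,
\begin{equation}\label{rho2}
\|\rho(t)\|_2\le C\|f(t)\|_{L^\infty}^{1/2}E(0)^{1/2}\le Ce^t .
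\end{equation}
Hence $F$ and $v\cdot\nabla v$ belong to $L^{4/3}_{t,x}$, locally in time. Since $\|\Gamma(t)\|_4\ls t^{-3/4}$, we get $v\in L^1_{\rm loc}([0,\infty);L^\infty)$. The velocity support of $f$, and therefore $\rho$, remain bounded on bounded time intervals. Then $|F|\le C\rho(1+|v|)$ with $\rho$ bounded, and the regularity theory of the planar Navier--Stokes equations shows that $v$ is bounded and log-Lipschitz, with a constant integrable in time. Thus $f$ is transported by the classical flow.
\end{proof}

\section{A priori estimates}\label{sec:ap}

\subsection{Bounds on the velocities}
The drag cannot be treated as a perturbation, since $L_1^*$ is unbounded near a focusing time. We use its sign.

\begin{lemma}\label{Lmax}
Let $\rho$ be the density of a solution, written as $\rho(t)=X(t)_\#\pi$ for some finite measure $\pi$ on a space of labels. Let $\alpha$ be a bounded function of time and label, and put
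\[
\zeta=\tfrac12H*X_\#(\alpha\pi),\qquad b=\alpha+\zeta(t,X).
\]
Then, for every $t\le T$,
\[
\|\zeta\|_{L^\infty((0,t)\times\R^2)}\le\|b\|_{L^\infty(ds\,d\pi)},\qquad \int_0^t\!\!\int|\alpha|\,d\pi ds\le2\int_0^t\!\!\int|b|\,d\pi ds,
\]
where the norm of $b$ is taken over $(0,t)$.
\end{lemma}

\begin{proof}
The function $\zeta$ solves the heat equation with zero datum and a source in $L^2H^{-1}$, and it is continuous in $x$ for a.e.\ time. Let $\Phi$ be smooth and convex, with bounded Hessian and $\Phi(0)=0$, $\nabla\Phi(0)=0$. Testing with $\nabla\Phi(\zeta)$ gives
\[
\int\Phi(\zeta(t))\,dx\le\frac12\int_0^t\!\!\int(b-\zeta(s,X))\cdot\nabla\Phi(\zeta(s,X))\,d\pi ds .
\]
Choose $\Phi$ radial and vanishing exactly on $\{|\zeta|\le\|b\|_{L^\infty}\}$. The right side is then nonpositive, which proves the first bound. Next choose $\Phi=\sqrt{\kappa^2+|\zeta|^2}-\kappa$ and let $\kappa\to0$, as in Kato's inequality. This gives $\iint|\zeta(s,X)|\le\iint|b|$, and the second bound follows.
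\end{proof}

\begin{lemma}\label{Lvel}
Consider a solution with data in $\cD_K$. If
\begin{equation}\label{rest}
\big|e^{t\Delta}v_0+\cB[v]+\Gamma_1*F\big|\le B\qquad\text{on }[0,T]\times\R^2,
\end{equation}
then $|v|,|\Xi|\le(K+2B)e^T$.
\end{lemma}

\begin{proof}
Let $\zeta=\frac12H*F$, so that $|v-\zeta|\le B$. Let $U(t)$ be the essential supremum of $|\Xi|$ up to time $t$. Lemma \ref{Lmax} with $\alpha=a$ gives $|\zeta|\le U(t)+B$, and so $|v|\le U(t)+2B$, up to time $t$. The equation for $\Xi$ yields $U(t)\le K+\int_0^t(U+2B)\,ds$. Gr\"onwall's lemma concludes.
\end{proof}

Splitting the integral at distance $R$, we record for use with \eqref{k1} that
\begin{equation}\label{loc}
\int\frac{\tau\,\rho(t,dy)}{|x-y|^2+\tau}\le\e(R)+\frac{m\tau}{R^2},\qquad\e(R):=\sup_{t\le T,\,x}\rho(t,B(x,R)).
\end{equation}

\subsection{The flux number}
The next lemma is the key to the propagation of condition (iv). Put $\beta'=(1+\beta)/2$.

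\begin{lemma}\label{Lpair}
For a $(K_1,N_1)$-bounded solution, all $z\ne z'$ outside a $\mu$-null set, and all $\varrho>0$,
\[
\big|\{t\in[0,T]:|X(t,z)-X(t,z')|<\varrho\}\big|\ls\varrho\,\big(1+|z-z'|^{-\beta'}\big).
\]
\end{lemma}

\begin{proof}
Let $y=X(\cdot,z)-X(\cdot,z')$ and $\eta=\min(|z-z'|,1)$. Let $r\in(0,1]$ and $\ell=\ell(r)$. By \eqref{mod} and concavity,
\[
|y''+y'|\le q(t)(|y|+r),\qquad q(t)=C\Big(t^{-1/2}+\ell+\frac{L_r(t,X(t,z))+L_r(t,X(t,z'))}r\Big).
\]
Lemma \ref{Lpot} gives $\int_0^Tq\,dt\le Q\ell$ with $1\le Q\ls1$.

\emph{Step 1: separation in phase space.} Set $\lambda=\ell^{1/2}\ge1$ and $n=\lambda|y|+|y'|$. Then $n(0)\ge\eta$ and
\[
n'\ge-(2\lambda+q/\lambda)n-qr .
\]
Therefore $n\ge e^{-A}\eta-Qr\ell$ on $[0,T]$, where $A=(2T_0+Q)\ell^{1/2}$. Note that $\ell^2e^A$ grows more slowly than any power of $1/r$. We may thus take $r=c\eta^2$, with $c>0$ a small constant, so that $Qr\ell\le e^{-A}\eta/4$. With $\nu=e^{-A}\eta/(2\lambda)$ we obtain
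\begin{equation}\label{sep}
|y|+|y'|\ge\nu\ \text{ on }[0,T],\qquad r\le\nu/2,\qquad \ell/\nu\ls\eta^{-\beta'}.
\end{equation}

\emph{Step 2: time spent nearby.} If $\varrho\ge\nu/4$, the claim follows from $T\le4T_0\varrho/\nu$. Let $\varrho<\nu/4$. Divide $[0,T]$ into $\ls\ell$ intervals $J$ with $\int_J(1+q)\,dt\le1/10$.

Suppose that $|y(t_0)|<\varrho$ for some $t_0\in J$, and put $P=|y'(t_0)|$ and $M=\sup_J|y'|$. By \eqref{sep} we have $P\ge3\nu/4$, so $|y|+r\le4P/3+M/10$ on $J$. Hence
\[
|y'(t)-y'(t_0)|\le\tfrac1{10}\max\big(M,\,4P/3+M/10\big),\qquad t\in J .
\]
This forces $M\le2P$, and then $|y'-y'(t_0)|\le P/5$. The component of $y$ in the direction of $y'(t_0)$ therefore increases on $J$ with speed at least $\nu/2$. So $|y|<\varrho$ during a time at most $4\varrho/\nu$ in $J$. We sum over $J$ and use \eqref{sep}.
\end{proof}

Put $\gamma=1-\beta'/\beta>0$. By \eqref{class} and H\"older's inequality,
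\[
\int_S(1+|z-z'|^{-\beta'})\,d\mu(z')\ls\mu(S)^\gamma
\]
for every Borel set $S$. Define
\[
S_{z,R}=\{z':|X(t,z)-X(t,z')|<R\text{ for some }t\le T\}.
\]
For data in $\cD_K$, Lemma \ref{Lpair} and Fubini's theorem give
\begin{equation}\label{flux}
\sup_{0<\varrho\le R}\frac1\varrho\int_0^T\rho\big(t,B(X(t,z),\varrho)\big)\,dt\ls\mu(S_{z,R})^\gamma .
\end{equation}
Thus a small mass at one scale controls the flux at all smaller scales.

\subsection{Stability}
With $C_1=C_1(K_1,T_0)$ from Lemma \ref{Lker}, consider the condition
\begin{equation}\label{good}
\text{the solution is $(K_1,N_1)$-bounded, and }\ \e(R)\le\frac1{8C_1}.
\end{equation}
Every solution with bounded density satisfies it for some $K_1,N_1,R$.

\begin{proposition}\label{Pstab}
Let $(Z_1,v_1)$ and $(Z_2,v_2)$ be solutions on $[0,T]$ of equal mass, and let the first satisfy \eqref{good}. Let $\pi$ be a coupling of their initial measures with
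\[
\delta_0:=\int|z_1-z_2|\,d\pi+\|v_1(0)-v_2(0)\|_2\le1 .
\]
Then
\begin{equation}\label{stab}
\int\sup_{t\le T}|Z_1(t,z_1)-Z_2(t,z_2)|\,d\pi+\int_0^T\!\!\int|a_1-a_2|\,d\pi dt+\sup_{t\le T}\|v_1-v_2\|_2\le C\delta_0^\theta .
\end{equation}
The constants $C,\theta>0$ depend only on $T_0$, $R$ and the bounds of the two solutions.
\end{proposition}

\begin{proof}
In this proof constants may depend on all these quantities. Regard both flows as functions of the label $c=(z_1,z_2)$. Put $w=v_1-v_2$, $\alpha=a_1-a_2$, and
\begin{gather*}
g(t)=\int|\alpha(t)|\,d\pi,\qquad A(t)=\int_0^tg\,ds,\qquad Y(t)=\delta_0+\int_0^tA\,ds,\\
h(t,c)=\sup_{s\le t}|X_1(s,c)-X_2(s,c)| .
\end{gather*}
From $\Xi_i'=-a_i$ and Jensen's inequality,
\begin{equation}\label{s0}
\int\sup_{s\le t}|\Xi_1-\Xi_2|\,d\pi\le\delta_0+A(t),\qquad\int h\,d\pi\ls Y(t),\qquad\int\omega(h)\,d\pi\ls\omega(Y(t)).
\end{equation}
Write $F_1-F_2=G+G'$, where
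\[
G=X_{1\#}(\alpha\pi),\qquad G'=X_{1\#}(a_2\pi)-X_{2\#}(a_2\pi).
\]

\emph{Step 1: the fluid in $L^2$.} We have $\|\Gamma(s,\cdot-y)-\Gamma(s,\cdot-y')\|_2\ls\min(s^{-1/2},|y-y'|/s)$. By \eqref{log} and \eqref{s0}, it follows that $\|\Gamma*G'(t)\|_2\ls\omega(Y(t))$. Then \eqref{duh} gives
\[
\|w(t)\|_2\ls\omega(Y(t))+\int_0^t(t-s)^{-1/2}\big(g(s)+\|w(s)\|_2\big)\,ds.
\]
By the singular Gr\"onwall lemma,
\begin{equation}\label{s1}
\|w(t)\|_2\ls\omega(Y(t))+\int_0^t(t-s)^{-1/2}g(s)\,ds .
\end{equation}

\emph{Step 2: the fluid along trajectories.} Let $\zeta=\frac12H*G$. By \eqref{split} and \eqref{duh}, $\alpha=b-\zeta(t,X_1)$ with
\[
b=(\Xi_1-\Xi_2)-\big(v_2(X_1)-v_2(X_2)\big)-\big(e^{t\Delta}w(0)+\Gamma*G'+\Gamma_1*G+\cB[v_1]-\cB[v_2]\big)(X_1).
\]
Lemma \ref{Lmax} gives $A(t)\le2[b]$, where $[\,\cdot\,]$ denotes the norm of $L^1((0,t)\times\pi)$. We estimate each term of $b$.

By \eqref{s0} and $\|e^{s\Delta}w(0)\|_\infty\ls s^{-1/2}\delta_0$,
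\[
[\Xi_1-\Xi_2]+[e^{s\Delta}w(0)(X_1)]\ls Y(t).
\]
Apply \eqref{mod} and \eqref{pot} to the second solution, with $h=h(t,c)$. This gives $[v_2(X_1)-v_2(X_2)]\ls\omega(Y(t))$.

For $\Gamma*G'$ we use \eqref{k3}, and integrate first over the label of the point of evaluation. If $L$ denotes the potential of $\rho_1$, then
\[
[\Gamma*G'(X_1)]\ls\int\!\!\int_0^t\Big(L_{h(t,c)}(s,X_1(s,c))+L_{h(t,c)}(s,X_2(s,c))\Big)\,ds\,d\pi(c)\ls\omega(Y(t)).
\]
The last step is \eqref{pot}, since $X_2(s,c)$ stays within $h(t,c)$ of $X_1(s,c)$.

For $\Gamma_1*G$ we fix the time $s$ and the label of the source, and integrate forward in time along $X_1$. By \eqref{k1}, \eqref{loc} and \eqref{good},
\[
[\Gamma_1*G(X_1)]\le C_1\int_0^t\Big(\e(R)+\frac{m(t-s)}{R^2}\Big)g(s)\,ds\le\tfrac18A(t)+CY(t).
\]

The nonlinear term is treated in the same order. Put $k(x)=\min(|x|^{-1},|x|^{-3})$. By \eqref{k2},
\[
[(\cB[v_1]-\cB[v_2])(X_1)]\ls\int_0^t\|k*\rho_1(s)\|_2\|w(s)\|_2\,ds .
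\]
Since $k*k(x)\ls\ell(|x|)$, we have $\|k*\rho_1\|_2^2\ls1+L_1^*$. Hence $\|k*\rho_1\|_2$ is bounded in $L^4(0,T)$ by \eqref{pot}. Inserting \eqref{s1} and using H\"older's inequality, we bound the nonlinear term by
\[
C\omega(Y(t))+C\int_0^t(t-s)^{1/4}g(s)\,ds\le\tfrac18A(t)+C\omega(Y(t)).
\]
Here we used $\tau^{1/4}\le\kappa+C_\kappa\tau$ with $\kappa$ small.

\emph{Step 3: conclusion.} Summing these bounds gives $A\le\frac12A+C\omega(Y)$. Thus $Y'\le C\omega(Y)$ and $Y(0)=\delta_0$. Osgood's lemma yields $Y+A\le C\delta_0^\theta$, also when $\delta_0=0$. As $g$ is bounded, \eqref{s1} gives $\|w\|_2\ls\omega(Y)+A^{1/2}$. Together with \eqref{s0}, this proves \eqref{stab}, after decreasing $\theta$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{sec:main}

\subsection{Uniform bounds for warm data}

\begin{proposition}\label{Pclose}
In each of the following cases there are $K_1,N_1,R$, independent of $\mu$, such that the solution with warm data $(\mu,v_0)\in\cD_K$ satisfies \eqref{good} on $[0,T]$.
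\begin{itemize}
\item[(a)] Condition \eqref{small} holds with $\e_0=\e_0(\beta,K,T_0)$ small enough. Here $K_1,N_1$ depend only on $K,T_0$, and $R=T^{1/4}$.
\item[(b)] The time $T$ and warm data $(\bar\mu,v_0)\in\cD_K$ are given, $\mu$ has the same mass as $\bar\mu$, and $W_1(\mu,\bar\mu)\le\delta$ with $\delta=\delta(\beta,K,T,\bar\mu,v_0)>0$ small enough.
\end{itemize}
\end{proposition}

\begin{proof}
For a warm solution, the flux number on $[0,t]$ is continuous in $t$ and vanishes at $t=0$, because $\rho$ is bounded. The suprema of $|\Xi|$ and $|v|$ on $[0,t]$ are continuous as well, by \eqref{duh}. We may therefore argue by continuity. We assume that the solution is $(K_1,N_1)$-bounded on $[0,T']\subset[0,T]$. We prove that it is $(K_1/2,N_1/2)$-bounded there, and that $\e(R)\le1/(8C_1)$.

\emph{Case (a).} Let $V$ be the solution of the unforced planar Navier--Stokes equations with datum $v_0$. Classically, $|V|\le K_V(K,T_0)$ on $[0,T_0]$. Set
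\[
B=K_V+1,\qquad K_1=2(K+2B)e^{T_0},\qquad N_1=1,\qquad R=T^{1/4}.
\]
Particles move by at most $K_1T\ls R$. Hence \eqref{small} gives $\e(R)\ls\e_0$ and $\mu(S_{z,R})\ls\e_0$. We use \eqref{flux} at scales below $R$ and the mass bound above $R$, and get
\[
\cN\ls\e_0^\gamma+mT/R\ls\e_0^\gamma+\e_0 .
\]
By \eqref{k1} and \eqref{loc}, $|\Gamma_1*F|\ls\e(R)+m\sqrt T\ls\e_0$. Next, $\|\Gamma*F\|_4\ls mT^{1/4}$. So \eqref{duh} and the singular Gr\"onwall lemma give $\|v-V\|_4\ls mT^{1/4}$. Since $\|\nabla\Gamma(t)\|_{4/3}\ls t^{-3/4}$, we obtain
\[
|\cB[v]-\cB[V]|\ls m\sqrt T\le\e_0.
\]
Recall that $V=e^{t\Delta}v_0+\cB[V]$. For small $\e_0$ we thus have \eqref{rest} and $\cN\le1/2$, and Lemma \ref{Lvel} closes the argument.

\emph{Case (b).} Take $T_0=\max(T,1)$. Bars refer to the solution with data $(\bar\mu,v_0)$; let $\bar\rho\le\bar B$ on $[0,T]$. By \eqref{k1}, there is a constant $\bar C$, depending only on this solution, such that
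\[
|\cB[\bar v]|+\int\!\!\int_0^t|\Gamma_1(t-s,x-\bar X(s))|\,|\bar a(s)|\,ds\,d\bar\mu\le\bar C .
\]
Set
\[
B=K+\bar C+1,\qquad K_1=2(K+2B)e^{T_0},\qquad N_1=2T(m+4\pi\bar B)+4 .
\]
Apply Proposition \ref{Pstab} on $[0,T']$, with the barred solution as the first one and an optimal coupling. The left side of \eqref{stab} is at most some $\sigma$ that tends to zero with $\delta$, uniformly in $T'$ and $\mu$. By Chebyshev's inequality,
\begin{equation}\label{ball}
\rho(t,B(x,\varrho))\le4\pi\bar B\varrho^2+\sigma/\varrho .
\end{equation}
Let $R\le1$, and take a grid of times with spacing $R/(2K_1)$. Each label in $S_{z,R}$ lies within $2R$ of $X(t,z)$ at one of these times. Hence $\mu(S_{z,R})\le C(R+\sigma/R^2)$. We use \eqref{flux} at scales below $R$, then \eqref{ball} between $R$ and $1$, and the mass bound above $1$. This gives
\[
\cN\le C(R+\sigma/R^2)^\gamma+T(m+4\pi\bar B)+T\sigma/R^2 .
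\]

For the velocity, $\|v-\bar v\|_4\ls\sigma^{1/2}$ gives $|\cB[v]-\cB[\bar v]|\ls\sigma^{1/2}$. Split $\Gamma_1*F$ into time lags below and above some $\tau\le1$. The first part is at most $C(\e(R)+\tau/R^2)$, by \eqref{k1} and \eqref{loc}. In the second part $|\Gamma_1|+|\nabla\Gamma_1|\ls\tau^{-3/2}$, so it differs from its barred analogue by at most $C\tau^{-3/2}\sigma$. The left side of \eqref{rest} is therefore at most
\[
K+\bar C+C\big(\sigma^{1/2}+R^2+\sigma/R+\tau/R^2+\tau^{-3/2}\sigma\big).
\]
Choose $R$, then $\tau$, then $\delta$ small. We obtain \eqref{rest}, $\cN\le N_1/2$ and $\e(R)\le1/(8C_1)$. Lemma \ref{Lvel} again closes the argument.
\end{proof}

\subsection{Existence, uniqueness and stability}\label{sec:ex}
We now remove the assumption that $\mu$ is warm, in both cases of Proposition \ref{Pclose}. Let $\chi$ be a smooth probability density supported in the unit ball of $\R^4$. Let $\mu^n$ be the image of $\mu\otimes\chi$ under $(z,y)\mapsto z+y/n$. The data $(\mu^n,v_0)$ are warm and belong to $\cD_{K+1}$. They satisfy \eqref{small} if $\mu$ does, and $W_1(\mu^n,\mu)\le m/n$. Apply Proposition \ref{Pclose} with $K+1$ in place of $K$, halving $\delta$ in case (b). For large $n$, the solutions $(Z^n,v^n)$ satisfy \eqref{good} uniformly.

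Use Proposition \ref{Pstab} with the coupling $(z+y/n,\,z+y'/n')$ under $\mu\otimes\chi\otimes\chi$. It shows that $v^n\to v$ in $C([0,T];L^2)$. It also shows that $Z^n(\cdot,z+y/n)$ converges in $L^1(\mu\otimes\chi;C([0,T]))$ to a limit $Z(\cdot,z)$ that does not depend on $y$. By \eqref{mod} and \eqref{pot},
\[
\int_0^T\sup_{|x-x'|\le h}|v^n(t,x)-v^n(t,x')|\,dt\ls h^{1/2},\qquad h\le1 .
\]
Combined with the convergence in $L^2$, this gives $v^n\to v$ in $L^1(0,T;C_b)$. Hence $v^n(t,X^n)\to v(t,X)$ in $L^1$, and we can pass to the limit in the equations. The bound in $L^2H^1$ comes from \eqref{energy}, and \eqref{good} passes to the limit by Fatou's lemma.

We have constructed a solution that satisfies \eqref{good}. Proposition \ref{Pstab} with the diagonal coupling gives uniqueness on every $[0,T']\subset[0,T]$. With an optimal coupling it gives the stability estimate. In case (a) this proves Theorem \ref{T1}. In case (b) it proves the following statement.

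\begin{proposition}\label{Popen}
Let $(\bar\mu,v_0)\in\cD_K$ be warm, and let $T,\kappa>0$. There is $\delta>0$ such that all $(\mu,v_0)\in\cD_K$ of the same mass with $W_1(\mu,\bar\mu)<\delta$ have a unique solution on $[0,T]$, and on each $[0,T']\subset[0,T]$. It satisfies $|E(T)-\bar E(T)|<\kappa$.
\end{proposition}

\subsection{Large-time behavior of warm solutions}
The next proof combines a Trudinger estimate, used for \eqref{VNS} on the torus in \cite{DS}, with a duality argument in the manner of Masuda \cite{M}. In this subsection constants depend on the data but not on time.

\begin{lemma}\label{Ldecay}
For warm data, $E(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Put $M_2(t)=\int|\Xi|^2d\mu$, which is bounded and at most $2D+2\int\rho|v|^2dx$. For $t\ge2$ take $p=t$. Interpolating \eqref{rho2} with the mass gives $\|\rho(t)\|_{p/(p-1)}\le C$. We also have $\|v\|_{2p}^2\le Cp\|v\|_2^{2/p}\|\nabla v\|_2^{2-2/p}$, see \cite{O}. Hence
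\[
M_2(t)\le CD+CtD^{1-1/t}\le Ct\,(D(t)+e^{-t}).
\]
Since $D$ is integrable, $\int_2^\infty M_2\,dt/t<\infty$. Moreover there are times $t_k\to\infty$ with $t_kD(t_k)\to0$, and so $M_2(t_k)\to0$.

Fix $s\ge2$ and $t=t_k>2s$. Let $\varphi(\tau)=e^{(1+t-\tau)\Delta}v(t)$, and put
\[
I(\tau)=\int v\cdot\varphi\,dx+\int\Xi\cdot\varphi(X)\,d\mu.
\]
The drag forces cancel in its derivative:
\[
I'=\int v\otimes v:\nabla\varphi\,dx+\int\Xi\cdot(\Xi\cdot\nabla\varphi-\Delta\varphi)(X)\,d\mu .
\]
With $\sigma=1+t-\tau$ and $g=\|\nabla v(t)\|_2$, we have
\[
\|\nabla\varphi\|_{L^2(s,t;L^2)}\le C,\qquad\|\nabla\varphi\|_\infty\le C\min(\sigma^{-1},\sigma^{-1/2}g),\qquad\|\Delta\varphi\|_\infty\le C\sigma^{-5/4}g^{1/2}.
\]
Use $\|v\|_4^2\le C\|\nabla v\|_2$, and split the term quadratic in $\Xi$ at $\tau=t/2$. We obtain
\[
|I(t)-I(s)|\le C\Big(\|\nabla v\|_{L^2(s,\infty;L^2)}+\int_s^\infty M_2\frac{d\tau}\tau+\sqrt t\,g+g^{1/2}\Big).
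\]
As $k\to\infty$, the last two terms and $I(s)$ tend to zero. On the other hand, $I(t)\ge\|v(t)\|_2^2-g^2-CM_2(t)^{1/2}$. Letting $k\to\infty$ and then $s\to\infty$, we find $\|v(t_k)\|_2\to0$. Thus $E(t_k)\to0$, and $E$ is nonincreasing.
\end{proof}

\subsection{Generic global existence}
We prove Theorem \ref{T2}; we may assume $m>0$. For $j\ge1$, consider the $u_0\in BUC$ for which \eqref{mono} has a solution on some $[0,T]$ with $T\ge j$ and $E(T)<1/j$, unique on each $[0,T']\subset[0,T]$. Let $\mathcal O_j$ be the interior of this set. We claim that $\mathcal O_j$ is dense.

Let $u_*\in BUC$ and $0<\eta\le1$. Define
\begin{equation}\label{saw}
\psi(x)=\big(2\operatorname{dist}(x_i,\mathbb Z)\big)_{1\le i\le d}.
\end{equation}
This periodic Lipschitz field maps Lebesgue measure on the unit cube to itself. Let $\mu_n$ be the measure \eqref{mono} with velocity $u_n=u_*+\eta\psi(n\,\cdot)$. By periodic averaging, $\mu_n$ converges narrowly to the warm measure
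\[
\bar\mu=\rho_0(x)\,\eta^{-2}\,\mathbf 1_{[0,1]^2}\Big(\frac{\xi-u_*(x)}\eta\Big)\,dx\,d\xi .
\]
The second moments are uniformly bounded, so $W_1(\mu_n,\bar\mu)\to0$.

Choose $K$ such that $\cD_K$ contains $(\bar\mu,v_0)$ and all the data \eqref{mono} with $\|u_0-u_*\|_\infty\le3$. This is possible because all these measures have the same bounded marginal $\rho_0$. By Lemma \ref{Ldecay} there is $T\ge j$ with $\bar E(T)<1/(2j)$. Let $\delta$ be given by Proposition \ref{Popen} with $\kappa=1/(2j)$, and fix $n$ with $W_1(\mu_n,\bar\mu)<\delta/2$. If $\|u_0-u_n\|_\infty<\min(1,\delta/(2m))$, then the measure \eqref{mono} lies within $\delta$ of $\bar\mu$. Hence $u_n\in\mathcal O_j$. Since $\|u_n-u_*\|_\infty\le\sqrt2\,\eta$, the claim follows.

This proves (i). By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$. For $u_0$ in this set, the solutions on the finite intervals agree by uniqueness and define a global solution. Its energy is nonincreasing and falls below $1/j$ for every $j$. This proves (ii). \qed

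\subsection{Blow-up inside the interval of existence}\label{sec:blow}
We justify Remark \ref{R1}. Agreement with a classical solution follows from Proposition \ref{Pstab}, because its density is bounded.

Fix smooth, rapidly decaying $\rho_0>0$ and $v_0$. Let $U\in C_c^\infty$ satisfy $U(y)=(-2y_1,0)$ for $|y|\le1$, and take $u_0(x)=U(x/\delta)$. The constants $T$ and $K_1$ in Theorem \ref{T1} and its proof do not depend on $\delta$. Suppose that the classical solution of \eqref{ENS} exists up to time $\delta\le T$. Its flow satisfies
\[
|X(t,x)-x-(1-e^{-t})u_0(x)|\le K_1t^2/2 .
\]
So $y\mapsto X(\delta,\delta y)/\delta$ differs by $O(\delta)$ on the unit disc from the reflection $(-y_1,y_2)$. For small $\delta$ it has degree $-1$ at the origin. This is impossible for the flow of a Lipschitz field. The classical lifespan is therefore at most $\delta$, while the solution of Theorem \ref{T1} exists up to time $T$.

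\section{Proof of Theorem \ref{T3}}\label{sec:3d}

Let $d=3$. A \emph{Leray solution} consists of a divergence free, weakly continuous field $v\in L^\infty L^2\cap L^2\dot H^1$ and a narrowly continuous curve $f$ of nonnegative measures of constant mass. We require that the spatial marginal $\rho(t)$ belong to $L^1$ for a.e.\ $t$, that \eqref{VNS} hold in the sense of distributions, and that
\[
E(t)+\int_0^t\Big(\|\nabla v\|_2^2+\int|\xi-v|^2\,df\Big)ds\le E(0),\qquad E=\frac12\|v\|_2^2+\frac12\int|\xi|^2df,
\]
for all $t\ge0$. Since $\rho\in L^1$, the product $vf$ is defined without ambiguity.

For bounded integrable $f_0$ with finite second moments, there is a Leray solution with $f$ bounded on bounded time intervals \cite{BDGM,H}. We call such solutions \emph{bounded}. They satisfy $f\le e^{3t}\|f_0\|_{L^\infty}$ by \cite{DL1}. By interpolation, $\|\rho(t)\|_{5/3}$ is then controlled by $t$, $\|f_0\|_{L^\infty}$ and $E(0)$.

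\begin{lemma}\label{Lcomp}
Let $(f^n,v^n)$ be bounded Leray solutions with data $(\mu^n,v_0)$. Suppose that the $\mu^n$ have spatial marginal $\rho_0$ and uniformly bounded velocities, and that they converge narrowly to $\mu$.
\begin{itemize}
\item[(i)] If the $\rho^n$ are uniformly integrable on $(0,T)\times\R^3$ for each $T$, then a subsequence converges to a Leray solution with data $(\mu,v_0)$.
\item[(ii)] If the $\mu^n$ are bounded in $L^\infty$, then (i) applies and the limit is bounded. Along the subsequence, $\rho^n\to\rho$ in $L^1((0,T)\times\R^3)$ for each $T$.
\end{itemize}
\end{lemma}

\begin{proof}
The initial energies converge. The energy inequality bounds the drag force in $L^2L^1$. It also bounds the second moments of $f^n$ in $(x,\xi)$, and $\iint\rho^n|v^n|^2$, on bounded time intervals. By the Aubin--Lions and Arzel\`a--Ascoli theorems, along a subsequence $v^n\to v$ in $L^2_{\rm loc}$ and $f^n(t)\to f(t)$ narrowly for every $t$. In (i), we also have $\rho^n\to\rho$ weakly in $L^1$.

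By the theorems of Egorov and Lusin, on each compact set of $(t,x)$ and along a further subsequence, $v^n$ converges uniformly to a continuous function outside an open set of arbitrarily small measure. This open set has uniformly small mass for $\rho^n$ and $\rho$. Truncation then gives lower semicontinuity of $\iint|\xi-v^n|^2df^n\,dt$. The Cauchy--Schwarz inequality on the open set gives $v^nf^n\to vf$ and $\rho^nv^n\to\rho v$ in distributions. This proves (i).

In (ii), the $\rho^n$ are bounded in $L^{5/3}$ and the $f^n$ in $L^\infty$, locally in time. We have $\pa_tf^n+\xi\cdot\nabla_xf^n=\nabla_\xi\cdot g^n$, with $g^n=(\xi-v^n)f^n$ bounded in $L^2_{\rm loc}$. By the averaging lemma of \cite{DL2}, the averages of $f^n$ against test functions of $\xi$ are relatively compact in $L^2_{\rm loc}$. The second moments control the tails in $x$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
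Let $u_*\in BUC$ and $\eta>0$, and put $\eta_k=2^{-k}\eta$. Let $U_1,U_2,\dots$ be independent and uniformly distributed in $[0,1]^3$. With $\psi$ from \eqref{saw}, we define
\[
u_1=u_*,\qquad u_{k+1}=u_k+\eta_k\psi(n_k\,\cdot),
\]
where the integers $n_k$ are chosen below. Let $\mu_k$ have spatial marginal $\rho_0$, and let its velocity at $x$ be distributed as $u_k(x)+\sum_{i\ge k}\eta_iU_i$. Its density is at most $\|\rho_0\|_\infty\eta_k^{-3}$, whatever the $n_i$ are. Let $\mathcal S_k$ be the nonempty set of bounded Leray solutions with data $(\mu_k,v_0)$.

Suppose that $n_1,\dots,n_{k-1}$ are fixed. As $n_k\to\infty$, the measure $\mu_{k+1}$ stays bounded in $L^\infty$ and converges narrowly to $\mu_k$. By Lemma \ref{Lcomp}(ii) and a contradiction argument, we can choose $n_k$ with the following property. The density of every element of $\mathcal S_{k+1}$ lies within $2^{-k}$, in $L^1((0,k+1)\times\R^3)$, of the density of some element of $\mathcal S_k$.

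The fields $u_k$ converge in $BUC$ to some $u_0$ with $\|u_0-u_*\|_\infty\le\sqrt3\,\eta$. The measures $\mu_k$ converge narrowly to \eqref{mono} with this $u_0$. Pick any $(f^k,v^k)\in\mathcal S_k$. For $k>j$, we go back from $\mathcal S_k$ to $\mathcal S_j$ one step at a time. This shows that $\rho^k$ lies within $2^{1-j}$, in $L^1((0,j)\times\R^3)$, of a function whose $L^{5/3}$ norm on that set is bounded in terms of $j$ and the data. Hence the $\rho^k$ are uniformly integrable on bounded time intervals. Lemma \ref{Lcomp}(i) gives a global Leray solution of \eqref{VNS}--\eqref{mono}. Since $u_*$ and $\eta$ are arbitrary, the proof is complete.
\end{proof}

\end{document}
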